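\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\frak{\mathfrak}
\def\br{\mathbb R}
\def\bc{\mathbb C}
\def\Ad{{\rm Ad}}
\def\ad{{\rm ad}}

\begin{document}

\title[Akhiezer-Gindikin domain and Iwasawa domain]{A short proof that the Akhiezer-Gindikin domain lies in the Iwasawa domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huckleberry showed that the Akhiezer-Gindikin domain $D$ lies in the Iwasawa domain, and Matsuki extended this to any pair $H,H'$ of associated symmetric subgroups of a real semisimple Lie group. Both proofs use a specially constructed invariant function on $D$. We prove Matsuki's theorem in full generality without such a function and without any study of the orbit structure of $D$. For every parabolic subgroup $P$ and every $x\in D$, the set $H'PxH$ is a neighborhood of $x$, and the theorem follows from this and the connectedness of $D$.
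\end{abstract}

\maketitle

\section{Introduction}

\noindent 1.1 The inclusion for complex Lie groups

\bigskip
Fix a connected complex semisimple Lie group $G_\bc$, a connected real form $G_\br$ and a Cartan decomposition $\frak{g}_\br=\frak{k}_0\oplus\frak{m}_0$. Write $K_\bc$ for the analytic subgroup with Lie algebra $\frak{k}_0\oplus i\frak{k}_0$. In a maximal abelian subspace $\frak{t}$ of $i\frak{m}_0$, let $\frak{t}^+$ be the set on which all restricted roots have absolute value less than $\pi/2$. Akhiezer and Gindikin \cite{AG} introduced the domain
$$D=G_\br(\exp\frak{t}^+)K_\bc.$$
If $B$ is a Borel subgroup for which $G_\br B$ is closed, the Iwasawa domain $\Omega_0$ is the component through the identity of
$$\{x\in G_\bc\mid G_\br x\subset BK_\bc\}.$$

The two domains coincide. The inclusion $\Omega_0\subset D$ is due to Barchini \cite{B}. Our subject is the other one,
\begin{equation}
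D\subset\Omega_0. \tag{1.1}
\end{equation}
Explicit computations gave (1.1) for the classical groups (\cite{GM}, \cite{KS}) and for the exceptional Hermitian groups (\cite{GM}). Huckleberry (\cite{H}, see also \cite{FH}) found a general proof, which depends on the strictly plurisubharmonic functions of \cite{BHH}. Matsuki \cite{M2} then removed the complex analysis from that argument and obtained the more general theorem stated below. His is the simplest earlier proof that we know.

\bigskip
\noindent 1.2 The theorem for real Lie groups

\bigskip
Let $G$ be a connected real semisimple Lie group with Lie algebra $\frak{g}$. Let $\sigma$ be an involution of $\frak{g}$ and $\theta$ a Cartan involution commuting with it. Write $\frak{g}=\frak{h}\oplus\frak{q}$ and $\frak{g}=\frak{k}\oplus\frak{m}$ for the decompositions into the $+1$ and $-1$ eigenspaces of $\sigma$ and of $\theta$. The fixed algebra of $\sigma\theta$ is
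$$\frak{h}'=(\frak{k}\cap\frak{h})\oplus(\frak{m}\cap\frak{q}).$$
Denote by $H$ and $H'$ the analytic subgroups of $G$ for $\frak{h}$ and $\frak{h}'$. When $\sigma$ comes from an involution of $G$, these are the associated symmetric subgroups $G^\sigma_0$ and $G^{\sigma\theta}_0$.

Choose a maximal abelian subspace $\frak{t}$ of $\frak{k}\cap\frak{q}$. Its nonzero weights on $\frak{m}_\bc$ take purely imaginary values and form a set $\Sigma(\frak{m}_\bc,\frak{t})$. Following \cite{M2}, set
$$\frak{t}^+=\{Y\in\frak{t}\mid |\alpha(Y)|<\pi/2\mbox{ for all }\alpha\in\Sigma(\frak{m}_\bc,\frak{t})\},\qquad D=H'(\exp\frak{t}^+)H.$$
For a parabolic subgroup $P$ of $G$ such that $H'P$ is closed, set
$$\Omega=\{x\in G\mid x^{-1}H'P\subset HP\}=\{x\in G\mid H'x\subset PH\}.$$
By the duality of orbits \cite{M1}, $\Omega$ is an open set containing $e$. Let $\Omega_0$ be its component through $e$.

\bigskip
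\noindent {\bf Theorem} (Matsuki \cite{M2}){\bf .}\quad $D\subset\Omega_0$.

\bigskip
The case $G=G_\bc$, $H=K_\bc$, $H'=G_\br$, $P=B$ is (1.1).

The proof in \cite{M2} first shows that $D$ is open and determines $H'\backslash D/H$. It then defines an invariant function $\rho$ on $D$ that blows up at the boundary, and proves that $\rho$ is analytic by an extension of Chevalley's restriction theorem. Finally it minimizes $\rho$ on a $P$-$H$ double coset of least dimension among those meeting $D$.

We need none of these steps. In Section 2 we compute one differential and find that $H'PxH$ is a neighborhood of $x$ for each $x\in D$ (Proposition 1). In Section 4 we deduce in a few lines that $D\cap\Omega$ is closed in $D$, which proves Theorem. Section 3 only reproves the classical fact that $\Omega$ is open and contains $e$. That fact is quoted in \cite{M2} as part of the definition of $\Omega_0$, and a reader who accepts it may skip Section 3.

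Our two lemmas of linear algebra are not new. Lemma 1 is, after taking orthogonal complements, the inclusion that Matsuki draws from his Lemma 2 and identifies as the key to \cite{M2}. Lemma 2 is a form of the observation that ends his proof. We prove both directly. The contribution of this note is to apply them to the triple product $H'\times P\times H\to G$, so that the usual open-and-closed argument takes the place of the function $\rho$.

\bigskip
\noindent 1.3 Cycle spaces

\bigskip
As in \cite{M2}, Theorem also covers cycle spaces. Replacing $\sigma$ by $\sigma\theta$ interchanges $H$ and $H'$ and leaves $\frak{t}^+=-\frak{t}^+$ unchanged, so it replaces $D$ by $D^{-1}$. In the setting of Section 1.1 this gives the following known statement.

\bigskip
\noindent {\bf Corollary.}\quad If $P$ is a parabolic subgroup of $G_\bc$ with $K_\bc P$ closed, then $xK_\bc P\subset G_\br P$ for all $x\in D$. Thus the connected set $D$ lies in the cycle space of $G_\br P$.

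\section{Neighborhoods of the points of $D$}

From now on the notation is that of Section 1.2. Orthogonality refers to the Killing form $\kappa$, which is negative definite on $\frak{k}$ and positive definite on $\frak{m}=\frak{k}^\perp$. We use three standard properties of a parabolic subgroup $P$ with Lie algebra $\frak{p}$: it is the normalizer of $\frak{p}$, the space $G/P$ is compact, and $\frak{p}^\perp$ is the nilradical of $\frak{p}$. In particular $\frak{p}^\perp\subset\frak{p}$.

\begin{lemma} \ If $a=\exp Y$ with $Y\in\frak{t}^+$, then $\frak{m}\subset\frak{h}'+\Ad(a)\frak{h}$.
\end{lemma}

Proof. \ Since $\frak{m}\cap\frak{q}\subset\frak{h}'$, it is enough to treat $X\in\frak{m}\cap\frak{h}$. As $Y\in\frak{k}\cap\frak{q}$, the operator $\ad\,Y$ maps each of $\frak{m}\cap\frak{h}$ and $\frak{m}\cap\frak{q}$ into the other. Its eigenvalues on $\frak{m}_\bc$ have the form $is$ with $-\pi/2<s<\pi/2$, and $\cosh(is)=\cos s\ne0$. Hence $\cosh(\ad\,Y)$ maps $\frak{m}\cap\frak{h}$ bijectively onto itself. Write $X=\cosh(\ad\,Y)W$ with $W\in\frak{m}\cap\frak{h}$. Then
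$$X=\Ad(a)W-\sinh(\ad\,Y)W,$$
and $\sinh(\ad\,Y)W\in\frak{m}\cap\frak{q}\subset\frak{h}'$. \hfill q.e.d.

\begin{lemma} \ $\frak{m}+\frak{p}=\frak{g}$ for every parabolic subalgebra $\frak{p}$.
\end{lemma}

Proof. \ Let $Z\in(\frak{m}+\frak{p})^\perp=\frak{k}\cap\frak{p}^\perp$. Since $\frak{p}^\perp\subset\frak{p}$, we have $\kappa(Z,Z)=0$. Since $Z\in\frak{k}$, this forces $Z=0$. \hfill q.e.d.

\begin{proposition} \ For every parabolic subgroup $P$ and every $x\in D$, the set $H'PxH$ is a neighborhood of $x$ in $G$.
\end{proposition}

Proof. \ Write $x=\ell ah$ with $\ell\in H'$, $a\in\exp\frak{t}^+$ and $h\in H$. Put $P_1=\ell^{-1}P\ell$, with Lie algebra $\frak{p}_1$. The differential at $(e,e,e)$ of the map
$$H'\times P_1\times H\longrightarrow G,\qquad (u,p,v)\longmapsto up\,(ava^{-1})$$
has image $\frak{h}'+\frak{p}_1+\Ad(a)\frak{h}$. This contains $\frak{m}+\frak{p}_1$ by Lemma 1, so it is $\frak{g}$ by Lemma 2. Therefore $H'P_1aHa^{-1}$ is a neighborhood of $e$, and
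$$H'PxH=\ell\,(H'P_1aH)\,h$$
is a neighborhood of $\ell ah=x$. \hfill q.e.d.

\section{The closed orbit and its dual}

The next proposition belongs to the duality of \cite{M1} and does not involve $D$. We include a proof only to keep the note self-contained.

\begin{proposition} \ If $H'P$ is closed, then $HP$ is open and contains $H'P$. Consequently $\Omega$ is open and $e\in\Omega$.
\end{proposition}

Proof. \ Identify $G/P$ with the set of conjugates of $\frak{p}$ in the Grassmannian of $d$-dimensional subspaces of $\frak{g}$, where $d=\dim\frak{p}$. The orbit $C=H'P/P$ is compact and connected. We claim that
\begin{equation}
\frak{h}'=(\frak{k}\cap\frak{h})+(\frak{h}'\cap\frak{p}')\quad\mbox{for every }\frak{p}'\in C. \tag{3.1}
\end{equation}

As $\kappa$ is nondegenerate on $\frak{h}'$, we must show that an element $X\in\frak{h}'$ orthogonal to the right-hand side is zero. Such an $X$ lies in $\frak{m}\cap\frak{q}$, so it acts on $\bigwedge^d\frak{g}$ diagonalizably with real eigenvalues. In Pl\"ucker coordinates we see that $\frak{p}_t=\Ad(\exp tX)\frak{p}'$ converges, as $t\to+\infty$, to a point $\frak{p}_\infty$ fixed by $\exp\br X$. Since $C$ is compact, $\frak{p}_\infty\in C$. Since $\frak{p}_\infty$ is its own normalizer, $X\in\frak{h}'\cap\frak{p}_\infty$.

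Now $X$ is orthogonal to $\Ad(\exp tX)(\frak{h}'\cap\frak{p}')=\frak{h}'\cap\frak{p}_t$ for all $t$. The points of $C$ are conjugate under $H'$, so their intersections with $\frak{h}'$ all have the same dimension. Hence $\frak{h}'\cap\frak{p}_t$ converges to $\frak{h}'\cap\frak{p}_\infty$. It follows that $\kappa(X,X)=0$, and so $X=0$. This proves (3.1).

By (3.1), the space $\frak{h}+\frak{p}'$ contains $\frak{h}+\frak{h}'$ and hence $\frak{m}$. By Lemma 2 it equals $\frak{g}$. Thus every point of $C$ lies in an open $H$-orbit. Distinct orbits are disjoint and $C$ is connected, so $C$ lies in a single open orbit, which must be $HP/P$. Finally, $\Omega=\{x\mid x^{-1}C\subset HP/P\}$ is open because $C$ is compact. \hfill q.e.d.

\section{Proof of Theorem}

By its definition, $\Omega$ is left $H'$-invariant, right $H$-invariant and contained in $PH$. Let $\overline{\Omega}$ be its closure in $G$.

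Take $x\in D\cap\overline{\Omega}$. By Proposition 1 the set $H'PxH$ is a neighborhood of $x$, so it meets $\Omega$. By the invariance of $\Omega$, the coset $Px$ also meets $\Omega$. Since $\Omega\subset PH$, we get $x\in PH$. Thus
$$D\cap\overline{\Omega}\subset PH.$$
The left-hand side is left $H'$-invariant, so each of its points $x$ satisfies $H'x\subset PH$. This means that
$$D\cap\overline{\Omega}=D\cap\Omega.$$

So $D\cap\Omega$ is closed in $D$. By Proposition 2 it is also open in $D$ and contains $e$. The set $D$ is connected, being a continuous image of $H'\times\frak{t}^+\times H$ with $\frak{t}^+$ convex. Hence $D\subset\Omega$, and therefore $D\subset\Omega_0$. \hfill q.e.d.

\begin{thebibliography}{BHH}

\bibitem[AG]{AG}
D. N. Akhiezer and S. G. Gindikin,
\textit{On Stein extensions of real symmetric spaces},
Math. Ann. \textbf{286} (1990), 1--12.

\bibitem[B]{B}
L. Barchini,
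\textit{Stein extensions of real symmetric spaces and the geometry of the flag manifold},
Math. Ann. \textbf{326} (2003), 331--346.

\bibitem[BHH]{BHH}
D. Burns, S. Halverscheid and R. Hind,
\textit{The geometry of Grauert tubes and complexification of symmetric spaces},
Duke Math. J. \textbf{118} (2003), 465--491.

\bibitem[FH]{FH}
G. Fels and A. Huckleberry,
\textit{Characterization of cycle domains via Kobayashi hyperbolicity},
Bull. Soc. Math. France \textbf{133} (2005), 121--144.

\bibitem[GM]{GM}
S. Gindikin and T. Matsuki,
\textit{Stein extensions of Riemannian symmetric spaces and dualities of orbits on flag manifolds},
Transform. Groups \textbf{8} (2003), 333--376.

\bibitem[H]{H}
A. Huckleberry,
\textit{On certain domains in cycle spaces of flag manifolds},
Math. Ann. \textbf{323} (2002), 797--810.

\bibitem[KS]{KS}
B. Kr\"otz and R. J. Stanton,
\textit{Holomorphic extensions of representations: (I) automorphic functions},
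Ann. of Math. \textbf{159} (2004), 641--724.

\bibitem[M1]{M1}
T. Matsuki,
\textit{Orbits on affine symmetric spaces under the action of parabolic subgroups},
Hiroshima Math. J. \textbf{12} (1982), 307--320.

\bibitem[M2]{M2}
T. Matsuki,
\textit{Stein extensions of Riemann symmetric spaces and some generalization},
J. Lie Theory \textbf{13} (2003), 565--572; arXiv:math/0208175.

\end{thebibliography}

\end{document}
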